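\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\Oc}{\mathbb O}
\newcommand{\K}{\mathcal K}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\noindent{\Large Simple finite-dimensional right alternative superalgebras}

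\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:} \textit{Let $F$ be an algebraically closed field of characteristic not $2$. We show that a finite-dimensional simple unital right alternative superalgebra over $F$ either has semisimple even part, and so appears in the list of Pchelintsev and Shashkov, or belongs to one of five explicit families in positive characteristic. This solves, over $F$, the unital case of Shestakov's problem on simple right alternative superalgebras (Dniester Notebook, Problem 3.100). In characteristic zero there is exactly one non-unital simple superalgebra whose even part is not nil. The remaining classes of simple superalgebras are shown to be wild.}

\section*{Introduction}

\noindent\textbf{Right alternative algebras.} These algebras are defined by the identity $(xy)y=x(yy)$. Albert~\cite{Alb} proved that, in characteristic not $2$, a finite-dimensional right alternative algebra is alternative modulo its nil radical. Unlike in the alternative case, the radical need not split off~\cite{Th}. In infinite dimension Mikheev~\cite{Mik} constructed a simple right alternative algebra which is not alternative, and Skosyrskii~\cite{Sk} showed that every such example is nil.

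\bigskip\noindent\textbf{Right alternative superalgebras.} Albert's theorem does not extend to superalgebras. The following question is one part of a problem in the Dniester Notebook; the part about binary Lie superalgebras was recently settled over $\mathbb C$ in~\cite{AK}.

\medskip\noindent\textbf{Problem 3.100} (Shestakov~\cite{DN}, the right alternative case). \textit{Classify the finite-dimensional simple right alternative superalgebras.}\medskip

Da Silva, Murakami and Shestakov~\cite{SMS} found non-alternative examples whose even part is a field, a matrix algebra of order two, or an algebra with zero multiplication. The problem was then studied in a long series of papers by Pchelintsev and Shashkov, surveyed in~\cite{PS23}. In particular, they classified the simple unital superalgebras with \emph{semisimple} even part~\cite{PS20} (Theorem~\ref{thm:PS} below).

For unital superalgebras it therefore remains to deal with the radical of the even part. In characteristic zero this was done under additional hypotheses: when the even part is a nil algebra with an adjoined unit~\cite{PS16}, is strongly associative~\cite{PS17}, is associative and commutative~\cite{PS18}, or is strongly alternative~\cite{Sha}. In positive characteristic the radical can be non-zero, as Shestakov's twisted superalgebras of vector type show~\cite{She}. Work on non-unital simple superalgebras has concentrated on the \emph{singular} ones, whose even part has zero multiplication; see~\cite{PS23} and, for a two-parameter family of dimension ten, \cite{P25}.

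\bigskip\noindent\textbf{Our results.} The field $F$ is algebraically closed of characteristic not $2$, and all algebras and modules are finite-dimensional. Our main theorem makes no assumption on the even part.

\begin{theoremA}
Let $B=B_0\oplus B_1$ be a simple unital right alternative superalgebra over $F$. Then one of the following holds:
\begin{enumerate}
\item[\rm(1)] $B_0$ is semisimple, so that $B$ is a matrix algebra, the octonion algebra, or one of the superalgebras of Theorem~\ref{thm:PS};
\item[\rm(2)] $\operatorname{char}F>2$ and $B$ is isomorphic to one of the superalgebras $B(S,\G,D,w,\ve)$ of Example~\ref{ex:main}.
\end{enumerate}
All the superalgebras in {\rm(2)} are simple and have non-semisimple even part.
\end{theoremA}

The superalgebras in (2) form five families. One consists of the twisted superalgebras of vector type; we have not found the other four in the literature. We do not determine which parameters within a family give isomorphic superalgebras.

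In characteristic zero the unit can be dispensed with.

\begin{theoremB}
Let $\operatorname{char}F=0$. A simple right alternative superalgebra whose even part is not nil is either unital with semisimple even part, or isomorphic to the two-dimensional superalgebra $\mathcal E$ of Example~\ref{ex:small}.
\end{theoremB}

No comparable list can be expected in the cases left out of Theorems A and B. We call a class \emph{wild} if one can attach a member of the class to every pair of $n\times n$ matrices, with structure constants polynomial in their entries, so that two such members are isomorphic exactly when the pairs are simultaneously similar.

\begin{theoremC}
The following classes of simple right alternative superalgebras are wild:
\begin{enumerate}
\item[\rm(1)] those whose even part has zero multiplication;
\item[\rm(2)] for $\operatorname{char}F>2$, the non-unital ones whose even part is not nil.
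\end{enumerate}
\end{theoremC}

\section{Preliminaries}

Ideals of superalgebras are graded, and $B$ is \emph{simple} when $B^2\ne0$ and $B$ has no non-zero proper ideal. Operators act on the right, although values of derivations are written as $D(g)$. The operators of right and left multiplication by $b$ are $R_b$ and $L_b$. For elements and operators of any parity we put $a\circ b=ab+ba$ and $[a,b]=ab-ba$, without signs. The Jordan algebra $(A,\circ)$ is denoted by $A^+$ and the octonion algebra by $\Oc$. Each of the algebras $F$, $F\times F$, $\Mat_2(F)$, $\Oc$ has its standard involution $a\mapsto\bar a$ and trace $\tr(a)=a+\bar a$.

\begin{definition}
A superalgebra $B=A\oplus M$ with even part $A$ and odd part $M$ is \emph{right alternative} if
\begin{equation}\label{eq:RA}
R_{a\circ b}=R_a\circ R_b,\qquad R_{[x,y]}=[R_x,R_y]\qquad(a\in A,\ b\in B,\ x,y\in M).
\end{equation}
A \emph{$B$-module} is a superspace $V$ with an even linear map $B\to\End V$, $b\mapsto R_b$, satisfying~\eqref{eq:RA}. We write $vb=vR_b$.
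\end{definition}

For example, the quotient of $B$ by a right ideal is a module. For $x,y\in M$ and $a\in A$ put
\[
T_x=R_x^2,\qquad d_x(a)=[a\circ x,x],\qquad d_x(y)=[y,x]\circ x .
\]
By~\eqref{eq:RA}, in every module
\begin{equation}\label{eq:T}
[R_b,T_x]=R_{d_x(b)},\qquad 2R_yR_z=T_{y+z}-T_y-T_z+R_{[y,z]}\qquad(y,z\in M).
\end{equation}
If $B$ is unital, it follows that $d_x$ is a derivation of $A^+$ and that
\begin{equation}\label{eq:tern}
(ba)T_x=(bT_x)a+b\,d_x(a),\qquad aT_x=x^2a+d_x(a)\qquad(a,b\in A).
\end{equation}

A \emph{truncated polynomial algebra} is $\G=F[t_1,\dots,t_m]/(t_1^p,\dots,t_m^p)$, where $m\ge1$ and $p=\operatorname{char}F>2$. Its maximal ideal is denoted by $\m$. An algebra is \emph{simple with respect to} a set of derivations if no non-zero proper ideal is invariant under all of them; for a single derivation $D$ we say \emph{$D$-simple}.

\begin{example}\label{ex:small}
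The superalgebra $\mathcal E=Fe\oplus Fx$, with $x$ odd, is given by $e^2=x^2=e$, $ex=x$, $xe=0$. It is simple, right alternative and non-unital (see~\cite{SMS}).

In characteristic $p>2$ let $\G=F[t]/(t^p)$ and $\K=\G\oplus\G\xi$, with even part $\G$ and
\[
a\cdot f\xi=(af)\xi,\qquad f\xi\cdot a=0,\qquad f\xi\cdot g\xi=f'g .
\]
Substitution verifies~\eqref{eq:RA}. A non-zero ideal of $\K$ meets $\G$, since $t\xi\cdot g\xi=g$. It then contains $1$, since $(a\xi)\xi=a'$. Hence $\K$ is simple. Its left annihilator is $F\xi$.
\end{example}

\begin{example}\label{ex:main}
Let $\G$ be a $D$-simple truncated polynomial algebra, let $S$ be $F$, $F\times F$ or $\Mat_2(F)$, and let $A=S\otimes\G$. Extend $D$, the involution and the trace to $A$. Choose $w\in A$ and a central idempotent $\ve\in S$ in one of the following ways:
\begin{enumerate}
\item[(i)] $\ve=1$, and the map $g\mapsto D(g)+\tr(w)g$ is bijective on $\G$ (three families);
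\item[(ii)] $S=F$ and $\ve=0$;
\item[(iii)] $S=F\times F$ and $\ve=(1,0)$.
\end{enumerate}
For instance, $\G=F[t]/(t^p)$, $D=d/dt$, $w=1$ is allowed in every case. Put $\nabla=D+L_w$ and $V=A\oplus A'$, where $A'$ is an odd copy of $A$. Let $\rho(a)$ act as $R_a$ on $A$ and as $R_{\bar a}$ on $A'$. An odd operator on $V$ is a pair of maps $(A\to A',\ A'\to A)$. For $g\in\G$ and $k\in A$ with $\tr(k)=D(g)$ put
\[
y^+(g,k)=(\nabla R_g+R_k,\ R_g),\qquad y^-(g,k)=(R_g,\ \nabla R_g+R_{\bar k}).
\]
Let $y(g,k)$ act as $y^+(g,k)$ on $\ve A\oplus(\ve A)'$ and as $y^-(g,k)$ on $(1-\ve)A\oplus((1-\ve)A)'$. Note that $y^-$ is used only for commutative $A$. Using $[R_a,\nabla]=R_{D(a)}$, we find
\begin{equation}\label{eq:table}
\begin{gathered}
\rho(a)\circ\rho(b)=\rho(a\circ b),\qquad [y(g,k),y(f,l)]=\rho(fk-gl),\\
\rho(a)\circ y(g,k)=y\bigl(g\tr(a),\ gD(a)+ak+k\bar a\bigr).
\end{gathered}
\end{equation}
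Let $\mathcal J$ be the span of all these operators. We have $1\rho(a)=a$ and $1y(g,k)=\ve(wg+k)+(1-\ve)g$. In each of the cases (i)--(iii) the map $\mathcal J\to V$, $j\mapsto 1j$, is therefore injective, and so bijective. Define a product on $V$ by $v\cdot(1j)=vj$. Then $R_{1j}=j$, and~\eqref{eq:table} gives~\eqref{eq:RA}. We obtain a unital right alternative superalgebra $B(S,\G,D,w,\ve)$ with even part $A$.

This superalgebra is simple. Put $u=y(1,0)$ and choose $g$ with $D(g)$ invertible. The operators $u$ and $y(g,\frac12D(g))$ have no common kernel on $A'$, so a non-zero ideal $J$ meets $A$. The ideal $J\cap A$ of $A$ is invariant under $u^2=\nabla$, hence under $D$. So it contains $1$, or else $S=F\times F$ and it contains $e=(1,0)$ or $e=(0,1)$. In the latter case it contains the invertible element $k=(1,-1)$, because $[\rho(e)\circ y(0,k),u]=\rho(k)$.
\end{example}

Case (ii) gives the twisted superalgebras of vector type~\cite{She}. For $S=\Mat_2(F)$ the operators above are closely related to the matrix realization of the Cheng--Kac Jordan superalgebras~\cite{MSZ}, and the same formulas with $\G=F$, $D=0$ define the asymmetric doubles $B_{4|4}(w)$.

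\medskip\noindent\textbf{Known structure theorems.} The first theorem is needed only to make case (1) of Theorem~A explicit.

\begin{theorem}[Pchelintsev--Shashkov~\cite{PS20}]\label{thm:PS}
A simple unital right alternative superalgebra with semisimple even part and non-zero odd part is one of the following: an associative matrix superalgebra of Wall, an alternative superalgebra of Shestakov (in characteristic $3$), an asymmetric double $B_{4|4}(w)$, or a superalgebra of abelian type $B_{n|n}$ $(n\ge2)$ or $B_{2|2}(\nu)$.
\end{theorem}

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item[\rm(a)] {\rm\cite{Alb}} A right alternative algebra has a largest nil ideal, its radical. The quotient by it is a direct sum of algebras $\Mat_n(F)$ and $\Oc$.
\item[\rm(b)] {\rm\cite{Bl}} A unital algebra which is simple with respect to a set of derivations is isomorphic to $S\otimes\G$, where $S$ is simple and $\G$ is $F$ or a truncated polynomial algebra.
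\item[\rm(c)] {\rm\cite{Sch,J54}} A unital alternative algebra whose quotient by the radical is $\Oc$ contains $\Oc$ as a unital subalgebra, and is isomorphic to $\Oc\otimes\G$ with $\G$ associative and commutative.
\item[\rm(d)] {\rm\cite{McC}} For any element $c$ of an alternative algebra, the product $a*b=a(cb)$ is alternative.
\item[\rm(e)] {\rm\cite[Ch.~II, \S2]{J62}} A space of nilpotent operators closed under $\circ$ generates a nilpotent associative algebra.
\end{enumerate}
\end{theorem}

A \emph{connection} on a $\G$-module $E$, relative to a derivation $D$, is a linear operator $T$ such that $(vg)T=(vT)g+vD(g)$. The next lemma is standard.

\begin{lemma}\label{lem:conn}
Let $\G$ be a $D$-simple truncated polynomial algebra. A $\G$-module $E$ with a connection $T$ is free, and $\dim\ker T$ is at most its rank.
\end{lemma}

\begin{proof}
Suppose first that $E$ is free and $U\subseteq E\m$ is a $T$-invariant subspace. The coordinates of the elements of $U$ generate a proper $D$-invariant ideal, so $U=0$. In particular $\ker T\cap E\m=0$, which gives the bound. In general, lift $T$ to a connection on a minimal free cover $E'\to E$. The kernel of the cover is invariant and lies in $E'\m$, so it is zero.
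\end{proof}

\section{Quotients of the regular module}\label{sec:quot}

Here $B=A\oplus M$ is an arbitrary unital right alternative superalgebra. We construct right ideals of $B$ and show that certain intersections of them are two-sided.

\subsection{Quotients of the even part}

Let $S_i$ be the simple summands of the quotient of $A$ by its radical, and let $\pi_i\colon A\to S_i$ be the projections. Let $I_i$ be the largest subspace of $\ker\pi_i$ invariant under all $d_x$, $x\in M$.

The next proof composes $\pi_i$ with formal flows and normalizes at a base point, a technique applied to weights of binary Lie superalgebras in~\cite[\S2.3]{AK}. For the role of differentially simple algebras in the Jordan case, see~\cite{MZ}.

\begin{proposition}\label{prop:even}
The space $I_i$ is an ideal of $A$ invariant under all $T_x$. The algebra $A_i=A/I_i$ has radical $\ker\pi_i/I_i$ and is isomorphic to $S_i\otimes\G_i$, where $\G_i$ is $F$ or a truncated polynomial algebra. The maps $d_x$ preserve $\G_i$, and $\G_i$ is simple with respect to them.
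\end{proposition}

\begin{proof}
Fix $x_1,\dots,x_k\in M$ and let $\mathcal D=F[s_1,\dots,s_k]/(s_1^2,\dots,s_k^2)$. Define $\Psi,\Phi\colon A\to S_i\otimes\mathcal D$ by
\[
\Psi(a)=\pi_i\bigl(a(1+s_1T_{x_1})\cdots(1+s_kT_{x_k})\bigr),\quad
\Phi(a)=\pi_i\bigl(a(1+s_1d_{x_1})\cdots(1+s_kd_{x_k})\bigr).
\]
By~\eqref{eq:tern}, $\Psi(ba)=\Psi(b)\Phi(a)$. The element $c=\Psi(1)$ has constant term $1$ and is invertible. Hence $\Phi(a)=c^{-1}\Psi(a)$, and $\Psi$ is a homomorphism to $S_i\otimes\mathcal D$ with the product $a*b=a(c^{-1}b)$. This product is alternative by Theorem~\ref{thm:known}(d), and associative if $S_i$ is.

The intersection of the ideals $\ker\Psi=\ker\Phi$ over all sequences $x_1,\dots,x_k$ is $I_i$, and finitely many sequences suffice. So $I_i$ is an ideal, and $A_i$ is alternative, and associative if $S_i$ is. Invariance under $T_x$ follows from~\eqref{eq:tern}. Each $\Phi$ is a homomorphism of Jordan algebras and sends $\ker\pi_i$ to nilpotent elements. Thus $\ker\pi_i/I_i$ is nil. Since $S_i^+$ is simple, every proper ideal of $A_i$, or of $A_i^+$, lies in $\ker\pi_i/I_i$. By the definition of $I_i$,
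\begin{equation}\label{eq:rigid}
\text{a subspace of the radical of $A_i$ invariant under all $d_x$ is zero.}
\end{equation}

If $A_i$ is associative, then $d_x=T_x-L_{x^2}$ is a derivation of $A_i$ by~\eqref{eq:tern}, and Theorem~\ref{thm:known}(b) gives $A_i\cong S_i\otimes\G_i$. If $S_i=\Oc$, such a decomposition, with $\G_i$ associative and commutative, is given by Theorem~\ref{thm:known}(c). In both cases $\G_i$ is the centre of $A_i^+$, so the $d_x$ preserve it. It is simple with respect to them by~\eqref{eq:rigid}, and Theorem~\ref{thm:known}(b) applies to $\G_i$.
\end{proof}

The ideals $I_i$ are pairwise comaximal. Their intersection $I$ is nil, and $A/I=\bigoplus_iA_i$. Let $e_i$ be the unit of $A_i$. By~\eqref{eq:T}, the operators $R_yR_z$ with $y,z\in M$ act on $A_i$.

\begin{lemma}\label{lem:X}
Write $A_i=S\otimes\G$, and let $X$ be a subspace of the span of the operators $R_yR_z$ on $A_i$.
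\begin{enumerate}
\item[\rm(a)] If $S$ is associative, then $X\subseteq\Der\G+L_{A_i}+R_{A_i}$. If moreover $S\ne F$ and $X\circ R_S\subseteq X$, then $X\subseteq R_{A_i}$.
\item[\rm(b)] If $S=\Oc$ and $R_SX+XR_S\subseteq X$, then $X=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A derivation of $\Mat_n(\G)$ is the sum of a derivation of $\G$ and an inner derivation. So the first claim follows from~\eqref{eq:T} and~\eqref{eq:tern}. Write $\End A_i=\mathcal C\otimes R_S$, where $\mathcal C$ is the centralizer of $R_S$. Then $X\subseteq\mathcal C\otimes1+\G\otimes R_S$. Let $\kappa+R_b\in X$ with $\kappa\in\mathcal C$, and let $a\in S$ be non-scalar. Since $(\kappa+R_b)\circ R_a=2\kappa\otimes R_a+R_{a\circ b}$ lies in $X$, we get $\kappa\in\G$.

(b) The operators $R_S$ generate $\End S$, and $\Der S^+$ is spanned by the maps $\delta(b)=(b\circ a)\circ c-(b\circ c)\circ a$, for which $R_{\delta(b)}=[R_b,[R_a,R_c]]$. The derivation $d_x$ of $A_i^+$ lies in $\Der\G+\G\otimes\Der S^+$. By~\eqref{eq:T}, $T_x$ therefore differs from an element of $\G\otimes[R_S,R_S]$ by an operator commuting with $R_S$, that is, by an element of $\End\G$. Hence $X\subseteq\End\G\otimes(R_S+[R_S,R_S])$, and the second factor has dimension at most $36$. But a non-zero $X$ would contain $\kappa\otimes\End S$ for some $\kappa\ne0$, and $\dim\End S=64$.
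\end{proof}

\subsection{The modules $V_i$}

Put $K_i=\{x\in M: xM\subseteq I_i\}$ and $W_i=I_i\oplus K_i$. We have $I_iM\subseteq K_i$ by~\eqref{eq:T}, and $K_iA\subseteq K_i$ because $(xa)y=x(a\circ y)-(xy)a$. So $W_i$ is a right ideal, and
\[
V_i=B/W_i=A_i\oplus M_i,\qquad M_i=M/K_i,
\]
is a $B$-module. An element $y\in M$ acts by two maps $P_y\colon A_i\to M_i$ and $Q_y\colon M_i\to A_i$. By construction,
\begin{equation}\label{eq:nondeg}
M_i=A_iM,\qquad \bigcap\nolimits_{y\in M}\ker Q_y=0 .
\end{equation}
Define operators on $A_i$ by $h(y,z)=P_yQ_z$ and $h(y,a,z)=P_yR_aQ_z$. For $a\in A$ and $x,y,z,v\in M$, identities~\eqref{eq:RA} give
\begin{gather}
h(y,z)-h(z,y)=R_{[y,z]},\label{eq:h1}\\
h(y,a,z)=h(y\circ a,z)-R_ah(y,z)=h(y,z\circ a)-h(y,z)R_a,\label{eq:h2}\\
h(x,y)h(z,v)-h(x,z)h(y,v)=h(x,[y,z],v).\label{eq:h3}
\end{gather}
We use the same notation for direct sums of the $V_i$. A subspace of a module is \emph{stable} if it is invariant under $R_A$ and all $T_x$. It is then invariant under all $R_yR_z$.

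\begin{lemma}\label{lem:U}
Let $U\subseteq M_i$ be stable. Suppose that $S_i$ is $F$ or $\Oc$, or that $UM=A_iX$ with $X\subseteq R_{A_i}$. Then $U=0$ or $U=M_i$.
\end{lemma}

\begin{proof}
The space $UM$ is stable by~\eqref{eq:RA} and~\eqref{eq:T}. In particular it is a right ideal of $A_i$, and each of the hypotheses makes it two-sided. By~\eqref{eq:tern} it is invariant under all $d_x$, so it is $0$ or $A_i$. By~\eqref{eq:nondeg}, either $U=0$ or $M_i=(UM)M\subseteq U$.
\end{proof}

\begin{lemma}\label{lem:I}
The ideal $I$ acts as zero on every $V_i$.
\end{lemma}

\begin{proof}
Certainly $A_iI=0$, so assume $M_i\ne0$. The space $U=M_iI$ is stable by~\eqref{eq:RA} and~\eqref{eq:T}, and $U\ne M_i$ by Theorem~\ref{thm:known}(e). We have $UM=A_iX$, where $X$ is spanned by the operators $h(y,n,z)=h(y\circ n,z)$ with $n\in I$. Moreover,
\[
h(y,n,z)\circ R_a=h(y\circ a,n,z)+h(y,n,z\circ a)-h(y,a\circ n,z)\in X .
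\]
Lemmas~\ref{lem:X}(a) and~\ref{lem:U} give $U=0$.
\end{proof}

Thus $A/I$ acts faithfully on $\bigoplus V_i$. We identify its elements with operators in expressions such as $y\circ a$ and $[y,z]$. The $e_j$ act as orthogonal projections with sum $1$, and they commute with $R_A$. Let $Y$ be the image of $M$ in $\End\bigoplus V_i$. Since $Y\circ e_j\subseteq Y$, the space $Y$ is the sum of its Peirce components $Y_{jk}=\{e_jye_k+e_kye_j:y\in Y\}$.

\begin{lemma}\label{lem:tau}
If $M_i\neq0$, there is a unique index $j=\tau(i)$ such that $e_j$ acts as the identity on $M_i$. All components of $Y$ other than $Y_{ij}$ act as zero on $V_i$. If $j\ne i$, then $S_i$ is associative, and either $S_i=F$ or all $h(y,z)$ lie in $R_{A_i}$.
\end{lemma}

\begin{proof}
Suppose that $U=M_ie_j\ne0$ for some $j\ne i$. Then $U=A_iY_{ij}$, and all other components of $Y$ annihilate $U$. Let $v\in U$ and $y\in Y_{ij}$. For $z\in Y_{ij}$ we have $vyz\in U$, while for $z$ in another component $vyz=v[y,z]\in U$. So $U$ is stable.

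We have $UM=A_iX$, where $X$ is the span of $h(Y_{ij},Y_{ij})$, and $X\ne0$ by~\eqref{eq:nondeg}. Since $A_i$ annihilates $U$, identity~\eqref{eq:h2} shows that $X$ is closed under multiplication by $R_{A_i}$ on both sides. By Lemma~\ref{lem:X}, $S_i\neq\Oc$, and $X\subseteq R_{A_i}$ unless $S_i=F$. Lemma~\ref{lem:U} gives $U=M_i$. If there is no such $j$, then $\tau(i)=i$. The assertion about components holds because $V_i=V_ie_i+V_ie_{\tau(i)}$, with $A_i=A_ie_i$ and $M_i=M_ie_{\tau(i)}$.
\end{proof}

A \emph{cycle} is a non-empty set $\La$ of indices, with $M_i\ne0$ for $i\in\La$, which is permuted cyclically by $\tau$. For the rest of the section we fix a cycle and put
\[
V_\La=\bigoplus\nolimits_{i\in\La}V_i=A_\La\oplus M_\La .
\]
The summands $A_k$ with $k\notin\La$ annihilate $V_\La$, so $A$ acts through $A_\La$. From now on $Y$ denotes the image of $M$ in $\End V_\La$, and $1$ is the unit of $A_\La$. The image of $B$ in $V_\La$ is a submodule containing $A_\La$, so it is all of $V_\La$. Hence the map
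\begin{equation}\label{eq:ev}
Y\to M_\La,\qquad y\mapsto 1P_y,
\end{equation}
is surjective. We shall prove that it is injective.

\subsection{Semisimple cycles}

\begin{proposition}\label{prop:ss}
If $\G_i=F$ for all $i\in\La$, then the map~\eqref{eq:ev} is bijective.
\end{proposition}

\begin{proof}
Let $z\in Y$ and $1P_z=0$.

\step{Step 1:} It suffices to show that $h(z,y)=0$ for all $y\in Y$.

In that case $P_z=0$ by~\eqref{eq:nondeg}, and $P_yQ_z=R_{[y,z]}$ on $A_\La$. So $M_\La Q_z=\{[y,z]:y\in Y\}$. This set is a left ideal of $A_\La$, because $a[y,z]=aP_yQ_z$. If it is non-zero, it contains an idempotent $e=[y,z]\ne0$. Then $P_yQ_z$ has the eigenvalue $1$, and hence so does $Q_zP_y$. But $-Q_zP_y$ is the restriction of the idempotent operator $R_e$ to $M_\La$, so it cannot have the eigenvalue $-1$. Thus $Q_z=0$ and $z=0$.

\step{Step 2:} Reduction to $A_\La=\Mat_2(F)$ or $\Oc$.

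The operator $h(z,y)$ annihilates $1$, so it is zero whenever it lies in $R_{A_\La}$. This is automatic if $A_\La=F$, and follows from Lemma~\ref{lem:tau} if $|\La|\ge2$. Let $A_\La=S=\Mat_n(F)$ with $n\ge3$. By Lemma~\ref{lem:X}(a), $h(z,y)\equiv L_{\ell(y)}$ modulo $R_S$, where $\ell(y)\in S/F$. The operator $y'=R_ayR_a$ lies in $Y$, and
\[
h(z,y')=h(z,y\circ a)R_a-h(z,y)R_a^2 .
\]
Since $\End S=L_S\otimes R_S$, this gives $\ell(y')\otimes1=\ell(y\circ a)\otimes a-\ell(y)\otimes a^2$. Choosing $a$ with $1,a,a^2$ linearly independent, we get $\ell(y)=0$.

It remains to treat $A_\La=S\in\{\Mat_2(F),\Oc\}$.

\step{Step 3:} The case $\tr[Y,Y]=0$.

Values of derivations of $S^+$ have trace zero. By~\eqref{eq:T} and~\eqref{eq:tern}, every $h=h(x,y)$ therefore satisfies $\tr(ah)=\tr\bigl(a\cdot(1h)\bigr)$ for $a\in S$. Now $1h(y,z)=[y,z]$ by~\eqref{eq:h1}, so the trace vanishes on $M_\La Q_z$. Hence $\tr(a[y,z])=\tr(aP_yQ_z)=0$ for all $a$, and $[y,z]=0$. Thus $Q_z=0$, and $h(z,y)=0$ by~\eqref{eq:h1}.

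\step{Step 4:} The case $\tr[Y,Y]\ne0$.

Choose a basis $1,\gamma_1,\dots,\gamma_r$ of $S$ with $\gamma_k^2=1$ and $\gamma_k\circ\gamma_l=0$ for $k\ne l$. In this step all products are products of operators on $V_\La$. The conjugations by the $\gamma_k$ commute and preserve $Y$. So $Y=\bigoplus Y_C$, where $C\subseteq\{1,\dots,r\}$, and the elements of $Y_C$ commute with $\gamma_k$ for $k\in C$ and anticommute with the other $\gamma_k$. The commutator of elements of $Y_C$ and $Y_{C'}$ is a common eigenvector of these conjugations in $S$. It is thus a scalar if $C=C'$, and otherwise a multiple of a single $\gamma_m$ determined by $C$ and $C'$. By assumption, there are $x,y$ in some $Y_C$ with $[x,y]=1$.

We claim that $C=\varnothing$. If $C=\{k\}$, replace $x,y$ by $\gamma_kx,\gamma_ky\in Y$, which commute with all the $\gamma_l$. So we may suppose that $C$ contains distinct $k,l$. The element $s=[\gamma_kx,\gamma_lx]=2\gamma_k\gamma_lx^2$ is a multiple of $1$ or of some $\gamma_m$. It commutes with $x\neq0$, hence with all of $Y_C$. But $[s,y]=4\gamma_k\gamma_lx\ne0$. This proves the claim.

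Let $v\in Y_{C'}$ with $C'\ne\varnothing$, and write $[v,x]=\alpha\gamma_m$, $[v,y]=\beta\gamma_m$. The Jacobi identity gives $0=[v,[x,y]]=2\gamma_m(\alpha y-\beta x)$. So $\alpha=\beta=0$, and $v$ commutes with $x$ and $y$. For $k\in C'$ the same applies to $\gamma_kv\in Y$, whence $0=[\gamma_kv,x]=2\gamma_kxv$. Thus $xv=0$, likewise $yv=0$, and $v=[x,y]v=0$.

Consequently $Y=Y_\varnothing$. All the operators $h(z,\cdot)$ then commute with $R_S$. They annihilate $1$, so they are zero.
\end{proof}

\subsection{Non-semisimple cycles}

Suppose now that $\G=\G_i\ne F$ for some $i\in\La$, so that $p>2$. An operator on $S\otimes\G$ has \emph{order at most $r$} if it is a polynomial of degree at most $r$ in the $\partial/\partial t_k$ with $\G$-linear coefficients. For $r\le2<p$ this polynomial is unique. Its part of degree $r$ is the \emph{symbol of order $r$}, which lies in $\End S\otimes\mathrm{Sym}^r_\G(\Der\G)$. Symbols multiply under composition. Unless the order is specified, ``symbol'' means symbol of order $1$.

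\begin{lemma}\label{lem:symbol}
We have $A_\La=S\otimes\G$, where $S$ is $F$, $F\times F$, $\Mat_2(F)$ or $\Oc$. There are a derivation $D$ for which $\G$ is $D$-simple, a linear map $\vp\colon Y\to\G$, and $u\in Y$ with $\vp(u)=1$, such that $\vp(y\circ a)=\tr(a)\vp(y)$ and
\begin{equation}\label{eq:symbol}
h(y,a,z)\ \text{ has order at most $1$ and symbol }\ \vp(y)\vp(z)R_{\bar a}D
\end{equation}
for all $y,z\in Y$ and $a\in A_\La$. In particular, $h(y,z)=h(y,1,z)$ has symbol $\vp(y)\vp(z)D$.
\end{lemma}

\begin{proof}
Put $j=\tau(i)$. In the first two steps the operators $h$ act on $A_i$.

\step{Step 1:} Construction of $D$, $\vp$ and $u$.

By~\eqref{eq:T}, $h(y,z)$ is the sum of a $\G$-linear operator and a derivation $\sigma(y,z)\in\Der\G$. The map $\sigma$ is symmetric, and $\sigma(x,x)$ is the restriction of $d_x$. The symbols of order $2$ in~\eqref{eq:h3} give
\begin{equation}\label{eq:sigma}
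\sigma(x,y)\sigma(z,v)=\sigma(x,z)\sigma(y,v).
\end{equation}
Some $d_x$ does not preserve $\m$, so there is $u\in Y_{ij}$ with $D=\sigma(u,u)\notin\m\Der\G$. Modulo $\m$, the relation $\sigma(u,y)^2=D\,\sigma(y,y)$ holds in a polynomial ring over $F$. It shows that $\sigma(y,y)$, and hence every $\sigma(y,z)$, is a multiple of $D$ modulo $\m$.

Let $\Sigma$ be the span of the $\sigma(y,z)$. It is normalized by every $d_x$, because $[h(y,z),T_x]=h(d_x(y),z)+h(y,d_x(z))$. So the elements
\[
\delta(f)\delta'(g)-\delta(g)\delta'(f)\qquad(\delta,\delta'\in\Sigma,\ f,g\in\G)
\]
span a subspace of $\m$ invariant under all $d_x$. They vanish by~\eqref{eq:rigid}. Taking $\delta'=D$ and $D(g)$ invertible, we get $\Sigma\subseteq\G D$. Hence $\G$ is $D$-simple. Define $\vp$ by $\sigma(u,y)=\vp(y)D$. Then $\sigma(y,z)=\vp(y)\vp(z)D$ by~\eqref{eq:sigma}.

\step{Step 2:} An embedding $A_j^+\to A_i^+$.

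By~\eqref{eq:h2}, $\sigma(y\circ a,u)=\sigma(y,u\circ a)$. So $\vp(y\circ a)=\mu(a)\vp(y)$, where $\mu(a)=\vp(u\circ a)$. Put $a^*=\mu(a)-a_i\in A_i$, where $a_i$ is the component of $a$ in $A_i$. Again by~\eqref{eq:h2},
\begin{equation}\label{eq:star}
h(y,a,z)-R_{a^*}h(y,z)\quad\text{is $\G$-linear for all } y,z\in Y.
\end{equation}
This property determines $a^*$. So $a^*$ depends only on the component of $a$ in $A_j$, and $e_j^*=e_i$. The symbols in
$h(u\circ a,a,u)=R_ah(u,a,u)+h(u,a^2,u)$
give $(a^2)^*=(a^*)^2$. Commutation with $T_x$ preserves $\G$-linear operators, and applying it to~\eqref{eq:star} gives $d_x(a)^*=d_x(a^*)$. Thus $*\colon A_j^+\to A_i^+$ is a unital homomorphism commuting with all $d_x$. It is injective by~\eqref{eq:rigid}.

Note also that a unital endomorphism $\psi$ of $\G$ commuting with all $d_x$ is the identity. Indeed, the elements $\psi(g)-g$ form an invariant subspace of $\m$.

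\step{Step 3:} The case $j=i$.

The map $*$ preserves $\G$, so it fixes $\G$ pointwise and $\mu(g)=2g$ for $g\in\G$. The equality $(a^2)^*=(a^*)^2$ implies $a^2-\mu(a)a\in\G$. Hence $S_i$ is quadratic over $F$, so it is $F$, $\Mat_2(F)$ or $\Oc$. Comparison with the usual quadratic equation gives $\mu(a)=\tr(a)$ whenever the image of $a$ in $S_i$ is non-scalar. Such elements span $A_i$ if $S_i\neq F$. So $\mu=\tr$ and $a^*=\bar a$.

\step{Step 4:} The case $j\ne i$.

Since $\sigma\ne0$, Lemma~\ref{lem:tau} gives $A_i=\G$. By Step 2, $A_j^+$ is associative, so $A_j=\G_j$. Choose $g\in A_i$ with $D(g)$ invertible in $A_i$, and $k\in\La$ with $\tau(k)=i$. The operator $[g\circ u,u]=R_{D(g)}$ is invertible on $M_k$. So $u\in Y_{ij}$ acts non-trivially on $V_k$. Hence $k=j$ and $\La=\{i,j\}$.

Suppose that $\G_j=F$. A commutator of two odd operators then has rank at most $2$ on $M_j$, so $\dim M_j\le2$. Hence $R_{t_1}^2=0$ on $M_j$, and $t_1^2\ne0$ annihilates $V_j$. But the annihilator of $V_j$ in $A_i$ lies in $\m$ and is invariant under all $d_x$. This contradicts~\eqref{eq:rigid}.

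So Steps 1 and 2 also apply with $i$ and $j$ interchanged. The resulting embeddings $\G_j\to\G_i$ and $\G_i\to\G_j$ are mutually inverse, by the last remark of Step 2. Use them to identify $A_\La$ with $\G\times\G$. Each $d_x$ acts in the same way on the two factors, so $\sigma$ is the same for both. Now $\mu=\tr$, and~\eqref{eq:star} for $i$ and for $j$ gives~\eqref{eq:symbol}.
\end{proof}

Put $H=\ker\vp$, and $c(x)=[x,u]\in A_\La$ for $x\in H$. Since $\vp(u\circ g)=2g$ for $g\in\G$, we have $Y=(u\circ\G)\oplus H$. Also $H\circ A_\La\subseteq H$.

\begin{lemma}\label{lem:H}
For $x\in H$ and $y\in Y$,
\begin{equation}\label{eq:H}
h(x,y)=\vp(y)h(x,u),\qquad h(y,x)=\vp(y)h(u,x),
\end{equation}
and these operators are $\G$-linear. The map $c$ embeds $H$ in the space of elements of trace zero in $A_\La$. In particular, $\dim Y\le\dim A_\La$.
\end{lemma}

\begin{proof}
The $\G$-linearity follows from~\eqref{eq:symbol}. Take symbols in~\eqref{eq:h3} for the quadruples $(x,y,u,u)$, $(u,u,y,x)$ and $(u,x,u,u)$. The first two give~\eqref{eq:H}. The third gives $h(u,x)-h(x,u)=R_{\overline{c(x)}}$, so $\tr c(x)=0$ by~\eqref{eq:h1}.

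For $g\in\G$, identities~\eqref{eq:h2} and~\eqref{eq:H} give
\[
h(x\circ g,u)=2g\,h(x,u),\qquad h(u,x\circ g)=2g\,h(u,x),
\]
and so $c(x\circ g)=2g\,c(x)$. Suppose that $c(x)=0$. Then $x$ and $x\circ g$ commute with $u$, whence $0=[x\circ g,u^2]=x\circ D(g)$. Choosing $D(g)$ invertible, we obtain $h(x,u)=h(u,x)=0$. By~\eqref{eq:H} and~\eqref{eq:nondeg}, $x=0$.
\end{proof}

\begin{proposition}\label{prop:dim}
Each $M_i$, $i\in\La$, is a free $\G$-module with $\dim M_i=\dim A_i$. The map~\eqref{eq:ev} is bijective, and $c(H)$ consists of all elements of trace zero.
\end{proposition}

\begin{proof}
We first show that $R_\G$ commutes with $R_A$ on $M_\La$. Let $S$ be commutative, and let $\kappa=[R_a,R_b]$ with $a,b\in A_\La$. Since $A_\La^+$ is associative, every such $\kappa$ commutes with $R_A$. Hence $2\kappa^2=[[R_{a^2},R_b],R_b]=0$. The images of these commuting nilpotent operators span a proper stable subspace of $M_i$, which is zero by Lemma~\ref{lem:U}.

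If $S$ is $\Mat_2(F)$ or $\Oc$, choose $\gamma_k$ as in Proposition~\ref{prop:ss}. For $g\in\G$, the operator $2R_g=R_{g\gamma_k}\circ R_{\gamma_k}$ commutes with $R_{\gamma_k}$, so $R_{g\gamma_k}=R_gR_{\gamma_k}$. Then $0=R_{f\gamma_1}\circ R_{g\gamma_2}=[R_f,R_g]R_{\gamma_1}R_{\gamma_2}$ for $f,g\in\G$, as required.

Thus $M_i$ is an associative $\G$-module with the connection $u^2$. It is free by Lemma~\ref{lem:conn}. We claim that $\dim M_\La\ge\dim A_\La$. For commutative $S$ this holds because each $M_i$ is non-zero. Otherwise $M_\La/M_\La\m$ is a non-zero module over the Clifford algebra on the $\gamma_k$. So the rank of $M_\La$ is divisible by $8$ for $S=\Oc$, and by $2$ for $S=\Mat_2(F)$. In the latter case $P_uQ_u$ is a connection on $A_\La$, and Lemma~\ref{lem:conn} gives
\[
\dim M_\La\ge4\dim\G-4>2\dim\G .
\]
So the rank is at least $4$, and the claim is proved.

Now $\dim Y\le\dim A_\La\le\dim M_\La\le\dim Y$, by Lemma~\ref{lem:H} and the surjectivity of~\eqref{eq:ev}. All the assertions follow from equality throughout.
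\end{proof}

\begin{theorem}\label{thm:form}
The superspace $V_\La$, with its vector $1$ and the operators of $A_\La\oplus Y$, is isomorphic to a triple $(V,1,\mathcal J)$ of Example~\ref{ex:main}.
\end{theorem}

\begin{proof}
Put $\nabla=h(u,u)$. Write $y\in Y$ as $\frac12u\circ g+x$ with $g=\vp(y)$ and $x\in H$, and put $k=\frac12D(g)+c(x)$. By Proposition~\ref{prop:dim}, this is a bijection from $Y$ to the pairs $(g,k)$ with $\tr(k)=D(g)$. Note that $\frac12\nabla\circ R_g=\nabla R_g+\frac12R_{D(g)}$.

Say that $V_i$ has \emph{type} $+$ (respectively $-$) if $M_i$ can be identified with $A_i$ so that $a\in A_\La$ acts on $M_i$ as $R_{\bar a}$, and $y$ acts by the formula for $y^+(g,k)$ (respectively $y^-(g,k)$).

\step{Step 1:} Two criteria.

Suppose that the spaces $A_iP_x$, $x\in H$, span $M_i$. Then $Q_y=Q_uR_{\vp(y)}$ by~\eqref{eq:H}. So $Q_u$ is injective by~\eqref{eq:nondeg}, hence bijective, and we use it to identify $M_i$ with $A_i$. We have $R_aQ_u=Q_{u\circ a}-Q_uR_a=Q_uR_{\bar a}$. Further, $P_u=\nabla$, while $Q_x=0$ and $P_x=h(x,u)=R_{c(x)}$ for $x\in H$. Thus $V_i$ has type $+$.

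Suppose instead that $Q_x$ is injective on $M_i$ for some $x\in H$. Then $P_y=R_{\vp(y)}P_u$ by~\eqref{eq:H}. So $P_u$ is surjective, hence bijective, and we use it for the identification. Now $P_uR_a=R_{\bar a}P_u$ and $Q_u=\nabla$, while $P_x=0$ and $Q_x=-R_{c(x)}$ for all $x\in H$. Thus $V_i$ has type $-$.

\step{Step 2:} The case $S=F$.

Here $H=0$. For $f,g\in\G$, the element $[[u,R_f],R_g]=2u\circ(fg)-(u\circ f)\circ g$ lies in $H$, so it is zero. Choose a basis of the free module $M_\La$ of rank one. Then $P_u$ and $Q_u$ are operators of order at most $1$ on $\G$, and the product of their symbols is zero. The symbols cannot both lie in $\m\Der\G$, since $P_uQ_u$ does not preserve $\m$. So one of them is part of a basis of $\Der\G$, and the other is zero.

Hence one of $P_u,Q_u$ is multiplication by an element of $\G$. This element is invertible, because $D\notin\m\Der\G$, and a change of basis makes it $1$. The other operator is then $\nabla$. So $V_\La$ has type $+$ or $-$.

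\step{Step 3:} The case $S=F\times F$.

Choose $x\in H$ with $c(x)=(1,-1)$. On each $A_i=\G$, the operators $h(x,u)$ and $h(u,x)$ are multiplications by elements which differ by $\pm1$. One of these elements is invertible, so $P_x$ or $Q_x$ is bijective. By Step 1, each $V_i$ has type $+$ or $-$. They cannot both have type $-$, since $1P_x\ne0$.

\step{Step 4:} The cases $S=\Mat_2(F)$ and $S=\Oc$.

Let $U$ be the span of the $A_\La P_x$, $x\in H$. It is invariant under $R_A$, since $H\circ A_\La\subseteq H$. It is invariant under $u^2$, since $[x,u^2]=u\circ c(x)\in H$. So $M_\La/U$ is a free $\G$-module of even rank, as in Proposition~\ref{prop:dim}. On the other hand, $\dim U\ge\dim H=\dim M_\La-\dim\G$, because~\eqref{eq:ev} is injective. Hence $U=M_\La$, and $V_\La$ has type $+$.

Choose $x\in H$ with $c(x)=\gamma_2$. Then $P_{x\circ\gamma_1}=[R_{\gamma_1},R_{\gamma_2}]=2R_{\gamma_1}R_{\gamma_2}$ lies in $R_{A_\La}$. This means that $(b\gamma_1)\gamma_2=b(\gamma_1\gamma_2)$ for all $b\in S$, which is false in $\Oc$. So $S=\Mat_2(F)$.

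\step{Step 5:} The parameters.

By Lemma~\ref{lem:X}(a), $\nabla=D+L_w+R_v$, where we may take $\tr(v)=0$, and $v=0$ if $S$ is commutative. Replacing $k$ by $k+gv$ removes $R_v$ from the formulas. Let $\ve$ be the sum of the $e_i$ for which $V_i$ has type $+$. If $\ve\ne1$, we are in case (ii) or (iii) of Example~\ref{ex:main}. If $\ve=1$ and $D(g)+\tr(w)g=0$, then $y(g,-wg)$ annihilates $1$, so $g=0$. This is case (i).
\end{proof}

\section{Proof of Theorems A, B and C}

\begin{lemma}\label{lem:ideal}
Let $B$ be a unital right alternative superalgebra. Let $\La$ be a cycle, or a single index $i$ with $M_i=0$. Then $W_\La=\bigcap_{i\in\La}W_i$ is a proper ideal of $B$, and $B/W_\La=V_\La$.
\end{lemma}

\begin{proof}
If $M_i=0$, then $MM\subseteq I_i$ and $W_i=I_i\oplus M$ is an ideal. Let $\La$ be a cycle. The even part of $W_\La$ annihilates $V_\La$, since $A$ acts through $A_\La$. The odd part annihilates $V_\La$ by Propositions~\ref{prop:ss} and~\ref{prop:dim}. So the right ideal $W_\La$ satisfies $BW_\La\subseteq W_\La$.
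\end{proof}

\begin{proof}[Proof of Theorem A]
Either some $M_i$ is zero, or $\tau$ is defined everywhere and has a cycle. Lemma~\ref{lem:ideal} and simplicity give $B=V_\La$. If $M_\La=0$, then $B$ is a simple unital algebra and Theorem~\ref{thm:known}(a) applies. If $\La$ is a cycle with all $\G_i=F$, then $B_0=A_\La$ is semisimple. Otherwise Theorem~\ref{thm:form} identifies $B$, its unit and its space of right multiplications with those of $B(S,\G,D,w,\ve)$. These data determine the product. The last assertion was proved in Example~\ref{ex:main}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $B=A\oplus M$, and apply Section~\ref{sec:quot} to the superalgebra $B^\sharp=F1\oplus B$ with an adjoined unit. All $\G_i$ are equal to $F$. Give the index $0$ to the projection $F1\oplus A\to F$ with kernel $A$. Then $I_0=A$ and $V_0$ has zero odd part. There are other indices, since $A$ is not nil. If $0\notin\La$, the image of $B$ in $V_\La$ is a submodule containing $A_\La$, so it is $V_\La$.

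Suppose that there is a cycle, or an index $i\ne0$ with $M_i=0$. By Lemma~\ref{lem:ideal}, $B$ maps homomorphically onto the unital superalgebra $B^\sharp/W_\La$. So $B$ is unital, and Theorem~A applies.

Otherwise $\tau(i)=0$ for some $i\neq0$, and then $M_iA=0$. By Lemma~\ref{lem:tau}, $S_i$ is associative and $h(y,z)=R_{\langle y,z\rangle}$ on $A_i=S_i$, for a bilinear map $\langle\ ,\ \rangle\colon M\times M\to S_i$. For $a\in S_i$, identities~\eqref{eq:h2} and~\eqref{eq:h3} become
\[
\langle y\circ a,z\rangle=a\langle y,z\rangle,\qquad
\langle y,z\circ a\rangle=\langle y,z\rangle a,\qquad
\langle x,y\rangle\langle z,v\rangle=\langle x,z\rangle\langle y,v\rangle .
\]
The values $\langle y,z\rangle$ therefore span a non-zero ideal, which is $S_i$. Substituting $(y\circ a)\circ b-y\circ(ba)$ for $y$ in the last identity gives $\langle x,y\rangle[a,b]\langle z,v\rangle=0$. Hence $S_i=F$.

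Now $P_y$ is a vector of $M_i$ and $Q_y$ is a linear form on $M_i$. Since $M_iA=0$, we have $Q_y\otimes P_z=Q_z\otimes P_y$. Choose $u\in M$ with $P_u\ne0$ and $Q_u\ne0$. Then every pair $(P_y,Q_y)$ is a multiple of $(P_u,Q_u)$. So $\dim M_i=1$ and $B\cap W_i$ annihilates $V_i$. Thus $B\cap W_i$ is a proper ideal of $B$, and $B=V_i=Fe\oplus Fu$. Here $e^2=e$, $eu=u$, $ue=0$, and $u^2$ is a non-zero multiple of $e$. Rescaling $u$ gives $\mathcal E$.
\end{proof}

For Theorem C we use the following construction, which is of the same kind as the extended doubles of Pchelintsev and Shashkov (see~\cite{PS23}).

\begin{lemma}\label{lem:ext}
Let $C$ be a right alternative superalgebra and $X\subseteq C_1$ a subspace with $XC=0$. Let $E$ be a $C$-module with an even bilinear product $E\times E\to X$ such that
\begin{equation}\label{eq:ext}
wv=-(-1)^{|v||w|}vw,\qquad v(wc)=(-1)^{|w||c|}(vc)w
\end{equation}
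for homogeneous $v,w\in E$ and $c\in C$. Then $C\oplus E$, with $CE=0$, is right alternative.
\end{lemma}

\begin{proof}
We need $(ab)c+(-1)^{|b||c|}(ac)b=a\bigl(bc+(-1)^{|b||c|}cb\bigr)$. For $b,c\in C$ this holds by hypothesis. For $b,c\in E$ both sides vanish. By symmetry, it remains to take $b\in E$ and $c\in C$. Then all terms vanish if $a\in C$, and for $a\in E$ the identity is the second condition in~\eqref{eq:ext}.
\end{proof}

\begin{proof}[Proof of Theorem C]
For (2), let $\K$ and $\xi$ be as in Example~\ref{ex:small}. For (1), put $\K=0$ and $\xi=0$. Let $X'=F^3$ be an odd space with zero multiplication. Let $C=\K\oplus X'$ be the direct sum of superalgebras, and let $X=F\xi\oplus X'$. Let $\chi_1,\chi_2,\chi_3$ be the coordinates on $X'$, extended by zero on $\K$. Put $\chi_4=\chi_1+\chi_2+\chi_3$ and $\chi_0=\chi_1+\chi_2$.

\step{Step 1:} The construction.

Let $G_1,G_2$ be $n\times n$ matrices. We define bilinear maps $\omega_k\colon Z_k^+\times Z_k^-\to X$ for $0\le k\le4$. Put $Z_0^\pm=F^n$ and
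\[
\omega_0(a,b)=(a^{\mathsf T}b,\ a^{\mathsf T}G_1b,\ a^{\mathsf T}G_2b).
\]
For $k\ge1$ put $Z_k^+=F^{n+2k}$, $Z_k^-=F^{n+2k+1}$ and
\[
\omega_k(a,b)=\Bigl(\sum a_lb_l,\ \sum a_lb_{l+1},\ a_1b_1\Bigr)+a_2b_2\,\xi .
\]
All these maps are non-degenerate in both arguments, and for $k\ge1$ the values of $\omega_k$ span $X$. Extend $\omega_k$ to a skew-symmetric map on $Z_k=Z_k^+\oplus Z_k^-$ for which both summands are isotropic.

Let $E_k=Z_k\oplus Z_k\theta$, where $Z_k$ is even and $\theta$ is an odd operator with $\theta^2=\pm1$ on $Z_k^\pm$. Let $c\in C$ act as $\chi_k(c)\theta$. This is a module, since $\chi_k(C^2)=0$. For $a,b\in Z_k$ put
\[
a\cdot b\theta=-\,b\theta\cdot a=\omega_k(a,b),\qquad ab=a\theta\cdot b\theta=0 .
\]
Conditions~\eqref{eq:ext} reduce to $\omega_k(a,b)=-\omega_k(b,a)$ and $\omega_k(a\theta^2,b)=-\omega_k(a,b\theta^2)$, both of which hold.

Next let $U$ be the $C$-module $\K/F\xi$, with $X'$ acting as zero. Fix $0\ne x_1\in X'$, and let $U^*=\Hom(U,Fx_1)$ with its natural grading. On $E_5=U\oplus U^*$ let the product $U\times U^*\to Fx_1$ be evaluation, and let $UU=U^*U^*=0$. Taking $v\in U$ and $w\in U^*$ in~\eqref{eq:ext} defines the product $U^*\times U\to Fx_1$ and the dual module structure on $U^*$. The remaining instances of~\eqref{eq:ext} follow from these. We have $U\K=U$. Also $U^*\K=U^*$, because no non-zero element of $U$ is annihilated by $\K$.

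Let $E$ be the orthogonal sum of $E_0,\dots,E_5$. By Lemma~\ref{lem:ext}, $B=C\oplus E$ is right alternative. The product on $E$ is non-degenerate, so the left annihilator of $B$ is $X$. In particular, $B$ is not unital. Its even part has zero multiplication in case (1), and contains a non-zero idempotent in case (2).

\step{Step 2:} Simplicity.

Let $J\ne0$ be an ideal. If $J\subseteq C$, then $EJ\subseteq E\cap J=0$. This forces $J\subseteq\K$, hence $J=\K$, contrary to $U\K=U\neq0$. So $J$ contains an element $c+v$ with $c\in C$ and $0\ne v\in E$. Then $0\ne vE\subseteq J\cap X$.

If $\xi\neq0$ lies in $J$, then $J$ contains $\K$, $U=U\K$ and $UU^*=Fx_1$. So in every case $J$ contains some $x\in X\setminus F\xi$, and $\chi_k(x)\ne0$ for some $k\ge1$. Then $J$ contains $E_k=E_kx$ and $X=E_kE_k$. It therefore contains $C$, and also $E=EC$.

\step{Step 3:} Isomorphisms.

Simultaneously similar pairs give isomorphic superalgebras, by a change of bases in $Z_0^\pm$. Conversely, let $f$ be an isomorphism between the superalgebras attached to $(G_1,G_2)$ and $(G_1',G_2')$. The two pairs have the same size, and $f(X)=X$.

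For $x\in X$, the operator $R_x^2$ acts on $Z_k^\pm$ as $\pm\chi_k(x)^2$, and it is nilpotent on $C\oplus E_5$. The ten quadratic forms $\pm\chi_k^2$ are distinct. So the $Z_k^\pm$ are precisely the common eigenspaces in $B_0$ with non-zero eigenvalue function, and $f$ permutes them.

For $k\ge1$, comparison of dimensions shows that $f$ preserves $Z_k^\pm$. Hence $\chi_k(f(x))=\delta_k\chi_k(x)$ with $\delta_k=\pm1$. Since $\chi_4=\chi_1+\chi_2+\chi_3$, the signs have a common value $\delta$, and $f(x)\equiv\delta x$ modulo $F\xi$. It follows that $f$ also preserves $Z_0^+$ and $Z_0^-$. Let it act on them by the matrices $f_+$ and $f_-$.

Applying $f$ to $a(bx)=\chi_0(x)\omega_0(a,b)$ and reducing modulo $F\xi$, we obtain $\omega_0'(f_+a,f_-b)=\omega_0(a,b)$. The first coordinate gives $f_+^{\mathsf T}=f_-^{-1}$. The other two give $G_l=f_-^{-1}G_l'f_-$ for $l=1,2$.
\end{proof}

\end{document}
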